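# Special zones and the critical locus beyond dimension two: pencils on normal threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgado and Maugendre characterized the special members of a pencil on a normal surface singularity in four ways: by a resolution, by the critical locus, by the topological type, and by the Milnor number. We extend all four to every pencil without fixed component on every normal threefold germ. Neither the threefold nor the members need have isolated singularities. The characterization by a resolution is proved for systems of surfaces in every dimension. In particular, a linear family of surface singularities in $\mathbb C^3$ without fixed component and with constant Lê numbers is topologically trivial and has a simultaneous embedded resolution.

## 1. Known results and what is new

Let $(f,g)$ be a finite map from a normal surface germ to $\mathbb C^2$. Building on Lê–Weber [LW], Bondil–Lê [BL] and Michel [Mi], Delgado and Maugendre [DM, Theorems 1, 3, 4] proved the following.

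- **(I)** The generic members of the pencil $\langle f,g\rangle$ have one topological type, and no special member has this type.
- **(II)** The strict transform of the critical locus meets the exceptional divisor of the minimal resolution of the pencil only in special zones, and it meets each of them.
- **(III)** A member is special if and only if its Milnor number, or equivalently its intersection number with the critical locus, is not minimal.

The subsequent papers [BS, GP] also concern surfaces. In higher dimension, the closest results I know are these.

- Parusiński [P] proved that a $\mu$-constant family $f+tg$ of isolated singularities in $\mathbb C^n$ is topologically trivial. See [GLM] for related results on meromorphic germs.
- The preprint [O] proves topological right-triviality of all one-parameter $\mu$-constant families of isolated singularities in $\mathbb C^3$. It uses simultaneous resolutions of the surfaces themselves, after a base change.
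- Leyton-Álvarez, Mourtada and Spivakovsky [LMS] constructed simultaneous *embedded* resolutions of $\mu$-constant families that are Newton non-degenerate.
- For non-isolated singularities, constant Lê numbers do not imply topological triviality in general [F1]. The implication holds for one-dimensional critical sets in at least five variables [F2], and for linear families under an additional stratification hypothesis [ER].

We prove (I)–(III) on arbitrary normal threefolds, with an exact formula in (III). We prove (II) in every dimension for systems of surfaces. No isolatedness, Cohen–Macaulay or non-degeneracy hypothesis is made. Pencils of hypersurfaces in dimension four or more are not treated.

The main obstacle is that there is no minimal resolution, and an arbitrary resolution can have special zones unrelated to the pencil. We construct one without such zones, using stable reduction of the fibres of $(f,g)$.

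## 2. Statements

Let $(X,x)$ be a normal complex analytic germ of dimension $k+1\ge3$. Let
$$F=(f_1,\dots,f_k):(X,x)\to(\mathbb C^k,0)$$
be holomorphic, and assume that $\Sigma=F^{-1}(0)$ is a curve. For $w\in\mathbb P^{k-1}$, let $\Phi_w$ be the preimage of the line $w$. When $k=2$ we write $F=(f,g)$ and regard $\Phi_w$ as the divisor of $\phi_w=w_2f-w_1g$. This is an arbitrary pencil without fixed component on a normal threefold.

Let $b:W\to X$ be the normalized blow-up of $(f_1,\dots,f_k)$, with induced map $h:W\to\mathbb P^{k-1}$. Put $D=b^{-1}(\Sigma)$ and $W_x=b^{-1}(x)$, both reduced. The restriction of $h$ to $W_x$ is finite. All spaces are regarded as germs along the preimage of $x$.

**The critical locus.** Call $q\in W\setminus W_x$ *ordinary* if $W$ is smooth at $q$ and one of the following holds:

- $q\notin D$ and $F\circ b$ is a submersion at $q$;
- $q\in D$ and $(b,h):D\to\Sigma\times\mathbb P^{k-1}$ is a local isomorphism at $q$.

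The *total critical locus* $\widehat C$ is the closure of the set of non-ordinary points of $W\setminus W_x$. It contains the strict transform $C$ of the critical locus of $F$, in which we include $\operatorname{Sing}X$. Put
$$\mathrm{Sp}=h(\widehat C\cap W_x).$$

**Zones.** A *resolution* is a proper modification $\rho:Y\to X$, with $Y$ smooth, such that:

- $\rho=b\circ\sigma$ for a morphism $\sigma:Y\to W$;
- $B=\rho^{-1}(\Sigma\cup\operatorname{Sing}X)$ is a simple normal crossing divisor, outside which $\rho$ is an isomorphism;
- $\rho^{-1}(x)$ is a union of components of $B$.

We use the same letter for a function or map and its pull-backs. A point $y\in\rho^{-1}(x)$ is *regular* if the restriction of $h$ to the intersection of the components of $B$ through $y$ is a submersion at $y$.

The *zones* over $w$ are the connected components of $\rho^{-1}(x)\cap h^{-1}(w)$. Since $W$ is normal, they are the fibres $\sigma^{-1}(p)$ with $p\in W_x$ and $h(p)=w$. A zone is *special* if it contains a non-regular point. For the minimal resolution of a pencil on a surface, this is the definition in [DM].

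**Theorem A** (all dimensions).

(a) *In every resolution, the zone $\sigma^{-1}(p)$ is special for each $p\in\widehat C\cap W_x$.*

(b) *There is a resolution with no other special zones.*

(c) *The set $\mathrm{Sp}$ is a proper algebraic subset of $\mathbb P^{k-1}$. Near each $e\notin\mathrm{Sp}$ the family is topologically trivial: there are homeomorphisms $H_w$ of $(X,x)$, depending continuously on $w$, with $H_e=\mathrm{id}$ and $H_w(\Phi_e)=\Phi_w$.*

Now let $k=2$. Two divisors are *topologically equivalent* if a homeomorphism of $(X,x)$ carries one to the other and preserves, at general smooth points, the multiplicities and the complex orientations of $X$ and of the divisor. Orientations and multiplicities are also preserved in [DM].

For a function $\phi$ and a zero $a$ of $\phi$, let $\psi_\phi(a)$ be the Euler characteristic of the Milnor fibre of $\phi$ at $a$. Suppose that $\Phi_w$ is reduced and that $\Gamma\subset\Phi_w$ is an irreducible curve germ. The transversal Milnor number is $\mu_\Gamma(w)=1-\psi_{\phi_w}(a)$, for $a\in\Gamma\setminus\{x\}$ near $x$. Define
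$$\tau(w)=\sum_{\Gamma\subset\operatorname{Sing}\Phi_w}\mu_\Gamma(w),\qquad \chi(w)=\psi_{\phi_w}(x).$$
Put $\tau(w)=\infty$ if $\Phi_w$ is not reduced.

**Theorem B** (pencils on normal threefolds). *Let $w\notin\mathrm{Sp}$ and $e\in\mathbb P^1$. The following are equivalent:*

1. *$e\notin\mathrm{Sp}$;*
2. *some resolution has no special zone over $e$;*
3. *$\Phi_e$ is topologically equivalent to $\Phi_w$;*
4. *$\tau(e)=\tau(w)$ and $\chi(e)=\chi(w)$.*

*Moreover $\tau(e)\ge\tau(w)$, with equality if and only if $\widehat C\cap h^{-1}(e)$ is finite. In that case*
$$\chi(e)-\chi(w)=\sum_\Gamma m_\Gamma\operatorname{ord}_\Gamma(h-e).\tag{1}$$
*The sum runs over the branches of $\widehat C$ at the points of $W_x\cap h^{-1}(e)$. The $m_\Gamma$ are positive integers defined in §7.*

Thus the non-special members are exactly those for which $(\tau,\chi)$ is lexicographically minimal.

For $X=Z\times\mathbb C$ and a pencil pulled back from a normal surface $Z$, the number $\tau$ is the Milnor number on $Z$, and Theorem B gives back (I) and the Milnor number criterion in (III). We use (III) in §7, on transversal slices.

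## 3. Ramification, and proof of Theorem A(a)

Choose $z\in\mathfrak m_x$ that vanishes identically on no branch of $\Sigma$. Take representatives such that:

- $\pi=(F,z):X\to U\times\Delta$ is finite, of degree $d$, with $\pi^{-1}(0)=\{x\}$;
- $z:\Sigma\setminus\{x\}\to\Delta\setminus\{0\}$ is an unramified covering.

Then $\pi$ induces a finite map $\Pi:W\to\mathrm{Bl}_0U\times\Delta$ of degree $d$.

When studying a given value of $h$, we make a linear change of the $f_i$ so that this value is the origin of the chart
$$g=f_k,\qquad h=(f_1/g,\dots,f_{k-1}/g).$$
In this chart $\Pi=(g,h,z)$, $D=\{g=0\}$ and $W_x=\{g=z=0\}$.

Let $R$ be the closure of the set of points of $W\setminus D$ where $\Pi$ is not a local isomorphism. By purity of the branch locus, $R$ is empty or of pure codimension one. It contains $C$.

**Lemma 1.** *A point $q\in D\setminus W_x$ is ordinary if and only if $q\notin R$. In that case there are local coordinates $(y,h,z)$ with $g=y^a$, where $1\le a\le d$.*

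*Proof.* If $q$ is ordinary and $y$ is a local equation of $D$, then $(y,h,z)$ are coordinates and $g=y^a\cdot\text{unit}$. Absorbing the unit into $y$ shows that $q\notin R$.

Conversely, let $q\notin R$. The complement of $D$ in a suitable neighbourhood of $q$ is a connected unramified covering of a punctured disc times a polydisc. It is therefore the covering $g=y^a$. By normality, this identification extends across $D$. ∎

Consequently
$$\widehat C=C\cup C',$$
where $C'$ is the union of the components of $R\cap D$ not contained in $W_x$. In particular $\widehat C$ is analytic.

**Lemma 2.** *At a regular point $y$ of a resolution there are coordinates $(y_1,y_2,h)$ such that, locally:*

1. *$\{y_1=0\}\subset\rho^{-1}(x)$, and $B$ is $\{y_1=0\}$ or $\{y_1y_2=0\}$;*
2. *$B=\{g=0\}$, and $(g,h)$ is a submersion off $B$;*
3. *if $B_2=\{y_2=0\}$ lies in $B$ but not in $\rho^{-1}(x)$, then $z|_{B_2}=y_1^l$ with $l>0$.*

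*Proof.* Regularity gives (1). After rescaling $y_1$ by a unit, $g=y_1^ay_2^c$ with $a>0$.

Suppose that $B_2\subset B$ and $c=0$. Then $B_2$ maps into $\operatorname{Sing}X$, which has dimension at most $k-1$. But $F$ has generic rank $k$ on $B_2$, a contradiction. This proves (2).

In (3), $B_2$ maps to $\Sigma$, so $z|_{B_2}$ vanishes exactly on $\{y_1=0\}$. Thus $z|_{B_2}=y_1^l\cdot\text{unit}$, and we rescale $y_1$ again. ∎

*Proof of Theorem A(a).* Suppose that all points of $\sigma^{-1}(p)$ are regular. Lemma 2(2) and the properness of $\sigma$ give $p\notin C$.

Let $q\in D\setminus W_x$ be close to $p$. Every point of $\sigma^{-1}(q)$ lies on $B_2\setminus\{y_1=0\}$ in a chart as in Lemma 2(3). At such a point $(y_2,h,z)$ are coordinates and $g=y_2^c\cdot\text{unit}$ with $c>0$. So $(g,h,z)$ is a local isomorphism at nearby points off $B$. By properness, $q\notin R$. Hence $p\notin C'$. ∎

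**Boxes.** Let $p\in W_x$ with $h(p)=0$, and suppose that $R\cap\{g=h=0\}\subset\{p\}$ near $p$. Choose first a small $z$-disc, and then a sufficiently small $g$-disc $\Delta_g$ and $h$-polydisc $T$. After rescaling $z$, we obtain a connected neighbourhood $V$ of $p$ such that
$$\Pi:V\to\Delta_g\times T\times\{|z|<2\}$$
is finite, $p$ is the only point over the origin, and $|z|<1/2$ on $R\cap V$. We call $V$ a *box*. We shrink $\Delta_g$ and $T$ freely.

## 4. Proof of Theorem A(b)

Besides stable and semistable reduction of curves, we use three results.

**Extension theorem** ([dJO]; for pointed curves, [Mo, Theorem A]). Consider a family of smooth proper connected $n$-pointed curves of genus $\gamma$, with $2\gamma-2+n>0$, over the complement of a normal crossing divisor in a regular scheme. If it extends to a stable pointed family over the generic points of the divisor, then it extends uniquely to a stable pointed family over the whole scheme.

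**Finite generation** ([DHP, Theorem 1.3]). For a projective surjective morphism $Y\to W$ of analytic varieties and a klt pair $(Y,\Theta)$ with rational coefficients, the relative canonical algebra of $K_Y+\Theta$ is locally finitely generated.

**Functorial resolution** ([K, Chapter 3]). Complex spaces have resolutions, and ideals on complex manifolds have principalizations, that commute with smooth morphisms. In particular they respect local product decompositions.

**Proposition 3.** *Let $p\in W_x\setminus\widehat C$. There are a box $V$ at $p$ and a normal modification $\nu:M_V\to V$, which is an isomorphism off $D$, with the following properties. Let $B_V$ and $E_V$ be the reduced preimages of $D$ and $W_x$.*

(i) *The pair $(M_V,B_V)$ is log canonical, and $K_{M_V}+B_V$ is $\nu$-ample.*

(ii) *Near each point of $\nu^{-1}(p)$, the triple $(M_V,B_V,E_V)$ is a product with an open subset of $T$, and $h$ is the projection.*

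*Proof.* By Lemma 1 we can choose a box $V$ disjoint from $\widehat C$. Then $(g,h)$ is a submersion on $V\setminus D$, and $R\cap D\cap V\subset\{z=0\}$.

**Step 1: compactifying the fibres.** Let $N$ be a multiple of $d!$. Let $V'$ be the normalization of the base change $g=s^N$ of $V$. The group $G$ of $N$-th roots of unity acts on $V'$ with quotient $V$. Put $S=\Delta_s\times T$.

By Lemma 1, the map $V'\to S\times\{|z|<2\}$ is unramified at all points with $s=0$ and $z\ne0$. It is therefore an unramified covering over $S\times\{1<|z|<2\}$. Since $S$ is contractible, this covering is the product of $S$ with a union of annuli, on which $z=\zeta_j^{m_j}$.

Extend each annulus to the disc $\{|\zeta_j|>1\}\cup\{\infty\}$. We obtain a normal space $\overline V\supset V'$ with a $G$-action and a finite map
$$(s,h,z):\overline V\to S\times\mathbb P^1.$$
The proper map $\overline V\to S$ is smooth on the open set
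$$\Omega=\{s\ne0\}\cup\{z\ne0\}.$$

The preimages of $z=3,4,5$ are disjoint sections over $S$, and we mark them all. Every connected component of a fibre over $s\neq0$ contains at least three marked points. Since the marked points are sections, monodromy does not permute these components. So over $\{s\ne0\}$ we have a disjoint union of families of smooth connected stable pointed curves.

**Step 2: the stable model.** By relative GAGA, the germ of $\overline V$ over $0\in S$ comes from a finite scheme over $\mathbb P^1_A$, where $A=\mathbb C\{s,h\}$ is a regular local ring.

The residue field of $A_{(s)}$ has characteristic zero. Hence the family acquires stable reduction at the generic point of $\{s=0\}$ after extracting a root of $s$. Replace $N$ by a suitable multiple. The extension theorem now gives a disjoint union of stable pointed families
$$\mathcal X\to S$$
and a bimeromorphic map $\mathcal X\dashrightarrow\overline V$ that is an isomorphism over $s\ne0$. By uniqueness, $G$ acts on $\mathcal X$, permuting the marked sections.

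At a node of a fibre, $\mathcal X$ has an equation $uv=a(s,h)$. The function $a$ vanishes only on $\{s=0\}$, so it is a power of $s$ times a unit. We may thus take the equation to be
$$uv=s^l.\tag{2}$$
In particular $\mathcal X$ is normal, and the nodes form disjoint sections over $T$.

**Step 3: the map $\mathcal X\dashrightarrow\overline V$ is a morphism, and an isomorphism over $\Omega$.** Fix $t\in T$ and restrict both families to the disc $\{h=t\}$. After a finite base change, the restriction of $\overline V$ is dominated by a semistable family $\mathcal X'$. We can take $\mathcal X'$ isomorphic to it over $\Omega$, where the family is already smooth. No component of the central fibre of $\mathcal X'$ is then mapped to a point of $\Omega$.

By uniqueness of stable models, the corresponding base change of $\mathcal X|_{h=t}$ is obtained from $\mathcal X'$ by contracting components. So every component of the fibre $\mathcal X_{(0,t)}$ comes from a component of the central fibre of $\mathcal X'$.

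Consider the meromorphic function $\omega=(z-3)/(z-4)$. Its zeros and poles on $\overline V$ are marked sections, which lie in $\Omega$. By the preceding paragraphs, its restriction to $\mathcal X|_{h=t}$ has neither a zero nor a pole along any component of $\mathcal X_{(0,t)}$. Taking $t$ general, we see that the divisor of $\omega$ on $\mathcal X$ has no component in $\{s=0\}$.

The zero and polar divisors of $\omega$ on $\mathcal X$ are therefore disjoint unions of marked sections. As $\mathcal X$ is normal, $\omega$, and hence $z$, is a morphism to $\mathbb P^1$. Since $\overline V$ is finite over $S\times\mathbb P^1$, normality also shows that $\mathcal X\to\overline V$ is a morphism.

The description of the components of $\mathcal X_{(0,t)}$ holds for every $t$, so this morphism contracts no curve to a point of $\Omega$. By Zariski's main theorem it is an isomorphism over $\Omega$.

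**Step 4: the preimage of $x$.** Let $\mathcal E=\{s=z=0\}\subset\mathcal X$, with reduced structure. By Step 3 it contains all the nodes. By (2), the normalization of $\{s=0\}$ is a disjoint union of smooth proper families $P_i\to T$ of connected curves. On each of them, $z$ has constant fibrewise degree.

If this degree is zero, the fibres of $P_i$ are contracted in $\overline V$. Step 3 then gives $z\equiv0$ on $P_i$.

If the degree is positive, then $(h,z):P_i\to T\times\mathbb P^1$ is finite, and it is unramified over $T\times\mathbb C^*$ by Steps 1 and 3. Over $T\times\mathbb C$ it is thus a disjoint union of standard coverings $z=u^m$. So the zero set of $z$ on $P_i$ is a disjoint union of sections.

It follows that $\mathcal E$ has one of the following local forms.

- At a smooth point of a fibre, in suitable coordinates $(s,u,h)$, it is empty, or $\{s=0\}$, or $\{s=u=0\}$.
- At a node (2), it is a union of some of $\{s=u=0\}$, $\{s=v=0\}$ and $\{s=u=v=0\}$.

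In each case there are local holomorphic vector fields $\xi_1,\dots,\xi_{k-1}$ on $\mathcal X$, tangent to $\mathcal E$, with
$$\xi_i(s)=0,\qquad \xi_i(h_j)=\delta_{ij}.\tag{3}$$

**Step 5: the quotient.** Let $\mathcal X^\circ\subset\mathcal X$ be the preimage of $V'$, and put $M_V=\mathcal X^\circ/G$. This is a normal modification of $V$, and an isomorphism off $D$.

Average the fields (3) over the stabilizer of a point. They still satisfy (3) and remain tangent to $\mathcal E$. Composing their flows gives an equivariant local product decomposition, which descends to the quotient. This proves (ii).

By (2), the pair $(\mathcal X,\{s=0\})$ is toroidal, hence log canonical. Its log canonical sheaf is isomorphic to $\omega_{\mathcal X/S}$. Twisted by the marked sections, this sheaf is ample over $S$. The marked sections miss $\mathcal X^\circ$, so on $\mathcal X^\circ$ the sheaf itself is ample over $V$.

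The quotient map is unramified off $\{s=0\}$, so it pulls $K_{M_V}+B_V$ back to $K_{\mathcal X^\circ}+\{s=0\}$. Log canonicity and ampleness descend along this finite map (see [KM, Proposition 5.20] for the former). This proves (i). ∎

*Proof of Theorem A(b).* Take any resolution with $\sigma_0:Y_0\to W$ projective. Let $B_0$ be the reduced preimage of $D$, and put
$$\mathcal A=\bigoplus_{m\ge0}\sigma_{0*}\mathcal O_{Y_0}\big(m(K_{Y_0}+B_0)\big).$$
Locally on $W$, the divisor $B_0$ is $\mathbb Q$-linearly equivalent to $B_0-\varepsilon\operatorname{div}(g)$, which is a klt boundary for small rational $\varepsilon>0$. Hence a Veronese subalgebra of $\mathcal A$ is finitely generated near the compact set $W_x$. Let $M\to W$ be its relative Proj. It is a modification, and an isomorphism over $X\setminus(\Sigma\cup\operatorname{Sing}X)$.

Let $V$ be as in Proposition 3. Over $V$, both $(Y_0,B_0)$ and $(M_V,B_V)$ are log canonical, and in both the complement of the boundary is the smooth space $V\setminus D$. Take a common log resolution that is an isomorphism over $V\setminus D$, with the reduced preimage of $D$ as boundary. Its log canonical divisor is the pull-back of that of either pair plus an effective exceptional divisor. So the two pairs have the same relative log canonical algebra in sufficiently divisible degrees. By (i), $M|_V=M_V$.

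Resolve $M$ functorially. Then functorially principalize the pull-back of the product of the ideals of the reduced preimages in $M$ of $\{x\}$ and of $\Sigma\cup\operatorname{Sing}X$. The result $Y$ is a resolution in the sense of §2.

Over $V$ these two preimages are $E_V$ and $B_V$. By (ii) and functoriality, $(Y,B)$ is a product with projection $h$ near each point over $p$. All these points are therefore regular. ∎

## 5. Proof of Theorem A(c)

The set $\mathrm{Sp}$ is algebraic by the theorems of Remmert and Chow. By (a), it consists of critical values of $h$ on the strata of $B$ in any resolution. By Sard's theorem it is a proper subset.

Let $e=0\notin\mathrm{Sp}$, and take the resolution from (b). Cover the compact set $\rho^{-1}(x)\cap h^{-1}(0)$ by charts as in Lemma 2, and glue the fields $\partial/\partial h_i$ by a partition of unity. For $t\in\mathbb C^{k-1}$ this gives a smooth real vector field $\xi_t$, depending real-linearly on $t$, such that
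$$dh(\xi_t)=t,\qquad \xi_t\text{ is tangent to every component of }B,\qquad dz(\xi_t)=0\text{ on }B.$$
After shrinking $X$, these fields are defined on $\{|h|<3\varepsilon\}$ for some $\varepsilon>0$, and $B=\rho^{-1}(\Sigma)$ there.

Multiply $\xi_t$ by a smooth function of $h$ equal to $1$ for $|h|\le\varepsilon$ and to $0$ for $|h|\ge2\varepsilon$, and extend by zero. For $|t|<\varepsilon$, the time-one flow is defined near the compact invariant set $\rho^{-1}(x)$. It carries $h^{-1}(0)$ onto $h^{-1}(t)$.

Along a trajectory in $\rho^{-1}(\Sigma)$ the function $z$ is constant. Since $z$ is finite on $\Sigma$, the map $\rho$ is constant along it too. So the flow and its inverse preserve every fibre of $\rho$ that has more than one point. As $\rho$ is proper, they descend to mutually inverse homeomorphisms of $(X,x)$, jointly continuous in $t$. Finally $\rho(h^{-1}(t))=\Phi_t$, because $\Phi_t$ has no component in $\Sigma$. ∎

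**From now on $k=2$.** If $w\notin\mathrm{Sp}$, then $C$ misses $h^{-1}(w)$. So $\Phi_w$ is reduced and is smooth off $\Sigma$. The flows above preserve orientations, and $\mathbb P^1\setminus\mathrm{Sp}$ is connected. Hence all the $\Phi_w$ with $w\notin\mathrm{Sp}$ are topologically equivalent.

## 6. Topological invariance of $\tau$ and $\chi$

When the link of $X$ has positive first Betti number, the multiplicities of a divisor do not determine a class in the first cohomology of its complement. So the usual argument for invariance of the Milnor fibre needs an addition.

**Proposition 4.** *If $H$ is a topological equivalence from $\Phi=\operatorname{div}\phi$ to $\operatorname{div}\phi'$, then $\psi_{\phi'}(H(a))=\psi_\phi(a)$ for all $a\in\Phi$ near $x$.*

*Proof.* Let $U$ be a small neighbourhood of $a$ in $X$, and let $j:U\setminus\Phi\to U$ be the inclusion. A class $\beta\in H^1(U\setminus\Phi;\mathbb Z)$ defines a $\mathbb Z$-covering $p_\beta$. For a complex of sheaves $\mathcal F$ on $U\setminus\Phi$, put
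$$N_\beta(\mathcal F)=\big(R(jp_\beta)_*\,p_\beta^{-1}\mathcal F\big)_a.$$
Let $\alpha$ and $\alpha'$ be the classes of the maps $\phi$ and $\phi'\circ H$ to $\mathbb C^*$. By the definition of nearby cycles, $N_\alpha(\mathbb Q)$ and $N_{\alpha'}(\mathbb Q)$ compute the cohomology of the two Milnor fibres. We must show that their Euler characteristics agree.

Take a projective log resolution $r:Y\to U$ of $\Phi$ that is an isomorphism off $\Phi\cup\operatorname{Sing}X$. Write $r^{-1}(\Phi)=\bigcup E_i$. Let $n_i$ be the value of $r^*(\alpha'-\alpha)$ on a meridian of $E_i$.

Since $H$ preserves orientations and multiplicities, $n_i=0$ unless $E_i$ is exceptional. Consider the exact sequence
$$H^1(Y;\mathbb Z)\to H^1(Y\setminus r^{-1}\Phi;\mathbb Z)\to\bigoplus\mathbb Z E_i\to H^2(Y;\mathbb Z).$$
It shows that $\sum n_iE_i$ has degree zero on every compact curve. The negativity lemma [KM, Lemma 3.39], applied with both signs, gives $n_i=0$ for all $i$. So $r^*(\alpha'-\alpha)$ extends to a class on $Y$.

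The two coverings are therefore isomorphic near each point of $r^{-1}(\Phi)$. Let $\mathcal G$ be the constant sheaf of a closed analytic subset of $Y$. The nearby cycle complex of $\mathcal G$, and its analogue formed with $r^*\alpha'$, are then locally isomorphic constructible complexes. They have the same Euler characteristic on the compact set $r^{-1}(a)$. By proper base change,
$$\chi N_\alpha(Rr_*\mathcal G)=\chi N_{\alpha'}(Rr_*\mathcal G).\tag{4}$$

Let $\Lambda=(U\cap\operatorname{Sing}X)\setminus\Phi$, which is a possibly empty union of punctured discs centred at $a$. A non-zero multiple of the loop in each punctured disc lifts to the boundary of a holomorphic disc in $Y$. Hence $\alpha=\alpha'$ on $\Lambda$, and $N_\alpha(\mathbb Q_\Lambda)\cong N_{\alpha'}(\mathbb Q_\Lambda)$.

On $U\setminus\Phi$ there is a distinguished triangle
$$\mathbb Q\to Rr_*\mathbb Q_Y\oplus\mathbb Q_\Lambda\to Rr_*\mathbb Q_{r^{-1}\Lambda}\xrightarrow{+1}.$$
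Together with (4), it proves the proposition. ∎

For a reduced member, $\tau$ is the sum of the values of $1-\psi$ over the connected components of the germ $\{\psi\ne1\}\setminus\{x\}$. So both $\tau$ and $\chi$ are topological invariants. In particular they are constant on $\mathbb P^1\setminus\mathrm{Sp}$.

## 7. The jump formula and proof of Theorem B

We use two facts from [BG]. The Milnor number $\mu$ of a reduced curve germ is non-negative, and vanishes only for a smooth germ. The Milnor fibre of any smoothing has Euler characteristic $1-\mu$.

### Transversal Milnor numbers

Let $\Phi_e$ be reduced, let $\Gamma\subset\Phi_e$ be an irreducible curve germ, and let $\ell$ be a function that is non-constant on $\Gamma$. For $a\in\Gamma\setminus\{x\}$ near $x$, the slice $Z_a=\{\ell=\ell(a)\}$ is transverse to a Whitney stratification adapted to $\Phi_e$ and $\Gamma$.

A normal threefold is Cohen–Macaulay outside a discrete set. So $(Z_a,a)$ is Cohen–Macaulay with at most an isolated singularity, and is therefore normal. The curve $\Phi_e\cap Z_a$ is reduced. By transversality, $\phi_e$ and $\phi_e|_{Z_a}$ have homotopy equivalent Milnor fibres at $a$. Thus
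$$\mu_\Gamma(e)=\mu(\Phi_e\cap Z_a,a).$$
This number is positive exactly when $\Gamma\subset\operatorname{Sing}\Phi_e$.

**Proposition 5.** *For $w\notin\mathrm{Sp}$ we have $\tau(e)\ge\tau(w)$, with equality if and only if $\widehat C\cap h^{-1}(e)$ is finite. If $\Phi_e$ is reduced, the inequality holds branch by branch.*

*Proof.* Take $e=0$. If $\Phi_e$ is not reduced, a multiple component gives a surface in $C\cap h^{-1}(e)$, and $\tau(e)=\infty$. So assume that $\Phi_e$ is reduced. Since $h$ is finite on $W_x$, any curve in $\widehat C\cap h^{-1}(e)$ maps onto a curve in $\Phi_e$. We consider each irreducible curve germ $\Gamma\subset\Phi_e$.

Suppose $\Gamma\not\subset\Sigma$. On $\Gamma$ we have $f=0$, while $g$ is non-constant. So $F$ is critical along $\Gamma$ exactly when $\Gamma\subset\operatorname{Sing}\Phi_e$, that is, when $\mu_\Gamma(e)>0$. No curve outside $\Sigma$ contributes to $\tau(w)$.

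Suppose $\Gamma\subset\Sigma$, and slice by $\ell=z$. The map $(f,g):(Z_a,a)\to(\mathbb C^2,0)$ is finite, and its critical curve is the slice of the ramification locus of $\pi$. By (III), $\mu(\Phi_e\cap Z_a,a)$ exceeds the minimum in this pencil exactly when $h$ tends to $e$ along some branch of the critical curve.

The slice $R\cap\{z=z(a)\}$ has no isolated points and meets $D$ in a finite set. So the last condition says that $R\cap D$ has a point over $(a,e)$. For $a$ near $x$, this holds exactly when $C'$ has a branch over $\Gamma\times\{e\}$.

No such branch exists for $w$, so $\mu_\Gamma(w)$ is the minimum. Summing over $\Gamma$ finishes the proof. ∎

### The formula

Assume that $\widehat C\cap h^{-1}(e)$ is finite. Near $W_x\cap h^{-1}(e)$, the set $\widehat C$ then has dimension at most one. By its definition as a closure, it has no isolated point on $W_x$. We weight its branches as follows.

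- For a branch $\Gamma$ of $C$, let $m_\Gamma$ be the Milnor number of the fibre of $F$ at a general point of $\Gamma$. That fibre is a reduced singular curve, since $X$ is Cohen–Macaulay there and the fibre is smooth nearby off $\Gamma$.
- Let $[R]$ be the cycle in which each component of $R$ has as coefficient its ramification index minus one. For a branch $\Gamma$ of $C'$, let $m_\Gamma$ be its coefficient in $[R]\cdot\operatorname{div}(g)$.

All the $m_\Gamma$ are positive. Write $[C]$ and $[C']$ for the weighted cycles.

For $p\in W_x$, let $d(p)$ be the local degree of $\Pi$. Push the germ of $[R]$ at $p$ forward by $\Pi$, and let $r(p)$ be the intersection number of this divisor with the line $\{g=0,\ h=h(p)\}$.

**Lemma 6.** *If $p\in W_x$, $h(p)=0$ and $\widehat C\cap h^{-1}(0)$ is finite, then*
$$\psi_{gh}(p)-\psi_g(p)=([C]\cdot\operatorname{div}h)_p+r(p)-d(p).$$

*Proof.* By Lemma 1 there is a box $V$ at $p$. Consider the proper map
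$$\theta=(g,h):V\cap\{|z|\le1\}\to\Delta_g\times T.$$
Over $\{g\ne0\}$, it is a submersion on the boundary, and a submersion in the interior off $C$. The curve $C$ has no branch in $\{gh=0\}$.

A general fibre of $\theta$ is a $d(p)$-sheeted covering of the closed disc, with total ramification $r(p)$. By Riemann–Hurwitz, its Euler characteristic is $c=d(p)-r(p)$. An arbitrary fibre over $\{g\ne0\}$ has Euler characteristic $c$ plus the sum of the Milnor numbers of its singular points.

Let $\vartheta$ be $g$ or $gh$, and let $F_\vartheta$ be its Milnor fibre at the origin of the $(g,h)$-plane. Integrating over the fibres of $\theta$ gives
$$\chi(\theta^{-1}F_\vartheta)=c\,\chi(F_\vartheta)+([C]\cdot\operatorname{div}\vartheta)_p.$$

Nearby cycles commute with proper push-forward, so the left side equals $\int_{\theta^{-1}(0)}\psi_\vartheta\,d\chi$. The set $\theta^{-1}(0)\setminus\{p\}$ is a union of half-open annuli, and $\psi_\vartheta$ is constant on each of them by Lemma 1. These annuli contribute zero, so the integral is $\psi_\vartheta(p)$.

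Now use $\chi(F_g)=1$ and $\chi(F_{gh})=0$, and subtract. ∎

*Proof of (1).* Take $e=0$, and write $\phi_t=f-tg=(h-t)g$ for small $t$.

For $p\in W_x$, let $\psi_D(p)$ be the value $\psi_u(p)$ for a local generator $u$ of $(f,g)\mathcal O_W$. It does not depend on $u$, for example by A'Campo's formula. If $h(p)\ne t$, then $\phi_t$ is such a generator at $p$.

The map $b$ is proper and is an isomorphism outside $\Phi_t$. Hence
$$\chi(t)=\int_{W_x}\psi_{\phi_t}\,d\chi=\int_{W_x}\psi_D\,d\chi+\sum_{p\in W_x,\ h(p)=t}\big(\psi_{(h-t)g}(p)-\psi_g(p)\big).$$

Let $\delta(g,h,z)$ be an equation of $\Pi_*[R]$ near the origin. Lemma 6 applies to $t=0$ by assumption, and to small $t\ne0$ because such $t$ are not in $\mathrm{Sp}$. Since $\sum_pd(p)=d$, we obtain
$$\chi(t)=\text{const}+\sum_{p\in W_x,\ h(p)=t}\big([C]\cdot\operatorname{div}(h-t)\big)_p+\operatorname{ord}_{z=0}\delta(0,t,z).\tag{5}$$

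Write $\delta(0,h,z)=z^l\delta_1(h,z)$ with $z\nmid\delta_1$. By the projection formula, $\operatorname{div}\delta_1=\Pi_*[C']$.

For small $t\ne0$, the sum in (5) is zero and the last term is $l$. For $t=0$, the last term is
$$l+\operatorname{ord}_{z=0}\delta_1(0,z)=l+\sum_p([C']\cdot\operatorname{div}h)_p.$$
Subtracting gives (1). ∎

*Proof of the equivalences in Theorem B.* Conditions 1 and 2 are equivalent by Theorem A(a) and (b). Condition 1 implies 3 by §5, and 3 implies 4 by §6.

Assume condition 4. By Proposition 5, $\widehat C\cap h^{-1}(e)$ is finite, so formula (1) applies. Its left side is zero, and each term on the right is positive. So the sum is empty, and $e\notin\mathrm{Sp}$. ∎

## 8. Linear families in $\mathbb C^3$

**Corollary C.** *Let $f,g\in\mathbb C\{x_1,x_2,x_3\}$ be coprime and vanish at $0$, with $f$ reduced. The following are equivalent for small $t$:*

1. *the generic Lê numbers of $f-tg$ at $0$ are constant;*
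2. *the divisors of $f-tg$ are topologically equivalent.*

*If they hold, the family of zero sets is ambiently topologically trivial. Moreover there is a modification $\rho:Y\to(\mathbb C^3,0)$ such that $\rho\times\mathrm{id}$ is a simultaneous embedded resolution: the total transform of the family has normal crossings relative to the parameter, and the strict transform is smooth over it.*

*In particular, every $\mu$-constant linear family of isolated singularities in $\mathbb C^3$ has a simultaneous embedded resolution, without base change and without Newton non-degeneracy.*

Here $\rho$ may modify the curve $\{f=g=0\}$, and not only the origin.

*Proof.* The generic Lê numbers satisfy [Ma]
$$\lambda^1=\sum_\Gamma\operatorname{mult}_0(\Gamma)\,\mu_\Gamma,\qquad \chi=1+\lambda^0-\lambda^1.$$
Proposition 5 holds branch by branch, so $\lambda^1$ is constant if and only if $\tau$ is. By Theorem B, each of the two conditions is then equivalent to $0\notin\mathrm{Sp}$.

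Triviality is Theorem A(c). Take the resolution of Theorem A(b). Near $h=0$, the total transform is $\{(h-t)g=0\}$, which has relative normal crossings in the coordinates $(y_1,y_2,h-t)$ of Lemma 2. Elsewhere it is the product of $B$ with the parameter disc.

Finally, if $f$ has an isolated singularity, then it is irreducible. So either $f$ and $g$ are coprime, or $f$ divides $g$ and the zero sets do not vary. ∎

**Examples.** In the first two examples take $z=x_3$.

1. *The part $C'$ is needed.* Let $f=x_2^2+x_1x_3$ and $g=x_1$. The critical locus of $(f,g)$ is $\Sigma$, so $C=\emptyset$. Yet $\Phi_0$ is a quadratic cone, while the other members are smooth at $0$. Here $C'=\{x_1=x_2=0,\ h=x_3\}$ has weight $1$, and (1) reads $2-1=1$.

2. *The number $\tau$ alone does not suffice.* Let $f=x_2^2+x_1^2x_3$ and $g=x_1^2$. Then $\Phi_0$ is a Whitney umbrella, and the nearby members are pairs of transversal smooth surfaces. All have $\tau=1$. The curve $C'$ has one branch over $h=0$, of weight $2$, and (1) reads $2-0=2$.

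3. *The number $\chi$ alone does not suffice.* Take the same $f$, and $g=x_1^2+x_2^2+x_3^2$. The generic member has an $A_1$ singularity. Both it and $\Phi_0$ have $\chi=2$, but their values of $\tau$ are $0$ and $1$.
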